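# The tridiagonal and Askey–Wilson relations for cyclic tridiagonal pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nomura and Terwilliger proved Lee's conjecture that circular Hessenberg pairs satisfy the tridiagonal relations. In such a pair all eigenspaces are one-dimensional, and one corner entry of each matrix is zero. We remove each of these restrictions. With both corners allowed and one-dimensional eigenspaces, we prove the stronger Askey–Wilson relations for all irreducible pairs of dimension at least 11, and for all non-symmetrizable irreducible pairs of dimension at least 4. There is a symmetrizable counterexample of dimension 8. With one corner and arbitrary multiplicities, we prove the tridiagonal relations for all irreducible pairs except those with four eigenvalues in characteristic 2, where they can fail. We also remove both restrictions at once under a nondegeneracy condition.

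## 1. Introduction

Let $V$ be a finite-dimensional vector space over an arbitrary field $\mathbb F$. A *cyclic pair of length* $n=d+1$ consists of two diagonalizable maps on $V$, each with exactly $n$ eigenvalues, whose spectral decompositions
$$A=\sum_{i\in\mathbb Z_n}\theta_iE_i,\qquad B=\sum_{i\in\mathbb Z_n}\theta_i^*E_i^*$$
satisfy
$$E_iBE_j=0=E_i^*AE_j^*\qquad\text{unless } i-j\in\{0,1,-1\}.$$
We call the pair:

- *irreducible* if $A,B$ have no common invariant subspace other than $0$ and $V$;
- *thin* if all eigenspaces have dimension one;
- *one-corner* if $E_dBE_0=0=E_d^*AE_0^*$;
- *symmetrizable* if $A,B$ are both self-adjoint for some nondegenerate symmetric bilinear form.

Irreducible cyclic pairs are the *cyclic tridiagonal pairs* of Baseilhac, Gainutdinov and Vu [BGV].

For scalars $\beta,\gamma,\gamma^*,\varrho,\varrho^*$ put
$$\begin{aligned}
Z&=A^2B-\beta ABA+BA^2-\gamma(AB+BA)-\varrho B-\gamma^*A^2,\\
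Z^*&=B^2A-\beta BAB+AB^2-\gamma^*(AB+BA)-\varrho^*A-\gamma B^2.
\end{aligned}$$
The pair satisfies the *tridiagonal relations* if, for some choice of these scalars,
$$\text{(TD1)}\quad[A,Z]=0,\qquad\qquad\text{(TD2)}\quad[B,Z^*]=0.$$
It satisfies the stronger *Askey–Wilson relations* if moreover $Z=\omega A+\eta I$ and $Z^*=\omega B+\eta^*I$ for some scalars $\omega,\eta,\eta^*$.

For $n\le3$ the tridiagonal relations hold with $\beta=-1$, because $A$ and $B$ satisfy monic cubic equations. **We assume $n\ge4$ throughout.**

### Previous results

Ito, Tanabe and Terwilliger [ITT, Theorem 10.1] proved the tridiagonal relations for *tridiagonal pairs*, which are the irreducible cyclic pairs whose four corner blocks all vanish. For thin tridiagonal pairs (Leonard pairs [T]), Terwilliger and Vidunas [TV] proved the Askey–Wilson relations.

A *circular Hessenberg pair* is a thin one-corner pair in which $E_{i+1}BE_i$ and $E^*_{i+1}AE_i^*$ are nonzero for all $i\in\mathbb Z_n$. Lee [L] conjectured that these pairs satisfy the tridiagonal relations, and Nomura and Terwilliger proved this in [NT1]. In [NT2] they extended the result to *quasi-circular* Hessenberg pairs, in which the two blocks with $i=d$ may vanish. Those pairs are still thin and one-corner.

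### New results

**Theorem A.** *Let $A,B$ be a thin irreducible cyclic pair. If $n\ge11$, or if the pair is not symmetrizable, then it satisfies the Askey–Wilson relations. For $n=8$ there is a thin irreducible cyclic pair over $\mathbb Q$ that satisfies neither (TD1) nor (TD2).*

Circular Hessenberg pairs are irreducible and not symmetrizable, so Theorem A contains the theorem of [NT1]. It also covers pairs that are not Hessenberg in any ordering. For example, let $u,v$ be the complex $n\times n$ clock and shift matrices, and take $A=u+2u^{-1}$, $B=v+2v^{-1}$.

For arbitrary multiplicities we need some terminology. The indices of the $E_i^*$ form the *$\theta^*$-cycle*. Its edge $\{i,i+1\}$ is *live* if $E^*_{i+1}AE_i^*$ or $E_i^*AE^*_{i+1}$ is nonzero, and *dead* otherwise. An arc $[i,i+k]$ is live if its $k$ edges are live. Put
$$A^+_{i,k}=E^*_{i+k}A\cdots AE^*_{i+1}AE_i^*,\qquad A^-_{i,k}=E_i^*AE^*_{i+1}A\cdots AE^*_{i+k}.$$
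Exchanging $A$ and $B$ defines the $\theta$-cycle and $B^\pm_{i,k}$.

The pair is *nondegenerate* if each cycle has at most one dead edge and, on every live arc of five edges, at least one of the two corresponding products is nonzero. This holds, for instance, if neither $A^+_{0,n}$ nor $B^+_{0,n}$ is nilpotent.

**Theorem B.** *Every nondegenerate cyclic pair with $n\ge11$ satisfies the tridiagonal relations.*

Theorem B allows both corners, arbitrary multiplicities and reducible pairs. For one-corner pairs, irreducibility suffices and we can determine the exceptional case.

**Theorem C.** *Every irreducible one-corner pair satisfies the tridiagonal relations, unless $n=4$, $\operatorname{char}\mathbb F=2$ and the pair is not thin. In this exceptional case there is a counterexample over every field of characteristic 2 with more than four elements.*

Theorem C contains both [ITT, Theorem 10.1] and the theorem of [NT1].

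Two questions are left open. The least possible value of the bound 11 in Theorems A and B is 9, 10 or 11, and we do not decide which. We also do not know whether irreducibility can replace nondegeneracy in Theorem B.

The proofs are self-contained, but several tools are borrowed. Lemma 1 follows [T]. Lemma 2, the use of a quartic relation, and the reversal of walks are adapted from [NT1]. The split decomposition in Section 5 comes from [ITT] and [G].

## 2. Preliminaries

For a polynomial $p=\sum p_{\mu\nu}x^\mu y^\nu$ put $\langle p\rangle=\sum p_{\mu\nu}A^\mu BA^\nu$. Then
$$E_i\langle p\rangle E_j=p(\theta_i,\theta_j)E_iBE_j.\tag{1}$$
Call $p$ *skew* if it is a linear combination of the polynomials $x^\mu y^\nu-x^\nu y^\mu$. Put
$$p_3=x^2y-xy^2,\qquad p_4=x^3y-xy^3,\qquad G=x^2-\beta xy+y^2-\gamma(x+y)-\varrho .$$
Relation (TD1) says that $\langle(x-y)G\rangle=0$, where
$$(x-y)G=x^3-y^3-(\beta+1)p_3-\gamma(x^2-y^2)-\varrho(x-y).\tag{2}$$
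We call $\theta$ *$\beta$-recurrent* if $\theta_i-\theta_{i+3}=(\beta+1)(\theta_{i+1}-\theta_{i+2})$ on every live arc $[i,i+3]$ of the $\theta$-cycle.

**Lemma 1.** *Suppose the $\theta$-cycle has at most one dead edge, and fix $\beta$. Then (TD1) holds for some $\gamma,\varrho$ if and only if $\theta$ is $\beta$-recurrent. In that case $\gamma=\theta_i-\beta\theta_{i+1}+\theta_{i+2}$ on every live arc $[i,i+2]$.*

*Proof.* By (1), relation (TD1) says that $G(\theta_i,\theta_{i+1})=0$ on every live edge. We have
$$G(\theta_i,\theta_{i+1})-G(\theta_{i+1},\theta_{i+2})=(\theta_i-\theta_{i+2})(\theta_i-\beta\theta_{i+1}+\theta_{i+2}-\gamma).$$
So a suitable $\varrho$ exists exactly when the last factor vanishes on all live arcs $[i,i+2]$. A scalar $\gamma$ with this property exists exactly when $\theta$ is $\beta$-recurrent. ∎

For skew $p$ put $\Psi(p)=\sum_{i\in\mathbb Z_n}p(\theta_{i+1},\theta_i)$. We abbreviate
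$$T=\langle p_3\rangle,\qquad \Psi=\Psi(p_3)=\sum_i\theta_i^2(\theta_{i-1}-\theta_{i+1}),\qquad D=E_0BE_d-E_dBE_0.$$
Define $\Psi^*$ in the same way from $\theta^*$.

**Lemma 2.** *For each skew $p$ there is a polynomial $f$ of degree at most $d$ with*
$$\langle p\rangle=[f(A),B]+\Psi(p)D .$$

*Proof.* By interpolation choose $f$ with $f(\theta_{i+1})-f(\theta_i)=p(\theta_{i+1},\theta_i)$ for $0\le i<d$. Then $p(\theta_0,\theta_d)-f(\theta_0)+f(\theta_d)=\Psi(p)$. Now compare blocks using (1). ∎

Call a skew $p$ *exact* if $\langle p\rangle=[f(A),B]$ for some $f$, which may be taken of degree at most $d$. By Lemma 2, $p$ is exact if $\Psi(p)=0$. If the $\theta$-cycle has a dead edge then every skew $p$ is exact, since we may rotate the labels to make $D=0$.

Write $f_k$ for the coefficient of $x^k$ in $f$. For $\deg p\le k$ put
$$\sigma_{i,k}(p)=\sum_{\mu+\nu=k}p_{\mu\nu}\,\theta^*_{i+\nu}.$$

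**Lemma 3.** *Suppose the arc $[0,d]$ of the $\theta$-cycle is live, and both $(A,B)$ and $(B,A)$ have the following properties:*

*(i) $p_3$ is exact;*

*(ii) if $q$ is skew of degree $k\le d$ and $\langle q\rangle=0$, then $\sigma_{0,k}(q)=0$.*

*Then the tridiagonal relations hold.*

*Proof.* Write $T=[f(A),B]$ with $\deg f\le d$, and put $q=p_3-f(x)+f(y)$. Then $\langle q\rangle=0$. If $k=\deg f>3$, then (ii) gives $f_k(\theta_0^*-\theta_k^*)=0$, which is false. So $\deg f\le3$, and (ii) gives $\theta_1^*-\theta_2^*=f_3(\theta_0^*-\theta_3^*)$.

Thus $f_3\neq0$ and $-q/f_3$ has the form (2). This is (TD1) with $\beta+1=(\theta_0^*-\theta_3^*)/(\theta_1^*-\theta_2^*)$. By symmetry, (TD2) holds with a parameter $\beta^*$ given by $\beta^*+1=(\theta_0-\theta_3)/(\theta_1-\theta_2)$. Lemma 1, applied to (TD1), gives $\beta=\beta^*$. ∎

## 3. Proof of Theorem B

In this section the pair is nondegenerate and $n\ge11$. Every live arc of at most five edges lies in a live arc of five edges. So on each live arc $[i,i+k]$ of the $\theta^*$-cycle with $k\le5$, one of $A^\pm_{i,k}$ is nonzero. The same holds for $B$.

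**Lemma 4.** *Let $p$ be exact of degree $k\le4$. Then*
$$g_i=\frac{\sigma_{i,k}(p)}{\theta_i^*-\theta^*_{i+k}}$$
*has the same value on all live arcs $[i,i+k]$ of the $\theta^*$-cycle.*

*Proof.* Write $\langle p\rangle=[H,B]$ with $H=f(A)$. Then
$$E_j^*\langle p\rangle E_i^*=(\theta_i^*-\theta_j^*)E_j^*HE_i^*.$$
Hence $E_j^*HE_i^*=0$ when the cyclic distance between $i$ and $j$ exceeds $k$. At distance $k$ only the shortest route contributes. Since $p$ is skew, this gives
$$E^*_{i+k}HE_i^*=g_iA^+_{i,k},\qquad E_i^*HE^*_{i+k}=g_iA^-_{i,k}.$$
Because $n>2k+2$, the blocks $(i+k+1,i)$ and $(i,i+k+1)$ of $[H,A]=0$ read
$$(g_{i+1}-g_i)A^+_{i,k+1}=0,\qquad(g_i-g_{i+1})A^-_{i,k+1}=0.$$
So $g_i=g_{i+1}$ whenever $[i,i+k+1]$ is live. The live edges form a path or a cycle, and the lemma follows. ∎

**Lemma 5.** *Let $t_i$ $(i\in\mathbb Z_n)$ be distinct scalars with $t_i-t_{i+4}=\beta(t_{i+1}-t_{i+3})$ for all $i$. Then $\sum_it_i^2(t_{i+1}-t_{i-1})=0$.*

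*Proof.* We have $\beta\ne0$ because $t_0\ne t_4$. If $\beta=\pm1$, the characteristic polynomial $(z^2-1)(z^2-\beta z+1)$ of the recurrence divides $z^6-1$, which forces $t_0=t_6$. So $\beta^2\ne1$.

Put $\gamma_i=t_{i-1}-\beta t_i+t_{i+1}$. The recurrence says that $\gamma_{i+2}=\gamma_i$. Put
$$\varrho_i=t_i^2-\beta t_it_{i+1}+t_{i+1}^2-\gamma_{i+1}t_i-\gamma_it_{i+1}.$$
Then $\varrho_i-\varrho_{i-1}=(t_{i+1}-t_{i-1})(t_{i+1}+t_{i-1}-\beta t_i-\gamma_i)=0$. So $\varrho_i$ is a constant $\varrho$, and
$$t_{i-1}+t_{i+1}=\beta t_i+\gamma_i,\qquad t_{i-1}t_{i+1}=t_i^2-\gamma_{i+1}t_i-\varrho.\tag{3}$$

Let $C$ be a coset of $2\mathbb Z_n$ in $\mathbb Z_n$. Both $\gamma_i$ and $\gamma_{i+1}$ are constant for $i\in C$. Put $m_k=\sum_{i\in C}t_i^k(t_{i+1}-t_{i-1})$. For every $k$ we have $\sum_{i\in C}(t_{i+1}^k-t_{i-1}^k)=0$. Take $k=1,2,3$ in turn, factor out $t_{i+1}-t_{i-1}$ from each term, and use (3). This gives successively
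$$m_0=0,\qquad\beta m_1=0,\qquad(\beta^2-1)m_2=0.$$
So $m_2=0$. Now sum over the cosets. ∎

*Proof of Theorem B.* Suppose first that $p_3$ is exact. Since $\sigma_{i,3}(p_3)=\theta^*_{i+1}-\theta^*_{i+2}\neq0$, Lemma 4 shows that $\theta^*$ is $\beta$-recurrent for some $\beta$. By Lemma 1 applied to $(B,A)$, relation (TD2) holds.

With respect to the $E_j$, the blocks $(i+3,i)$ and $(i,i+3)$ of (TD2) read
$$\bigl(\theta_i-\theta_{i+3}-(\beta+1)(\theta_{i+1}-\theta_{i+2})\bigr)B^\pm_{i,3}=0.$$
So $\theta$ is $\beta$-recurrent, and (TD1) holds with the same $\beta$. By symmetry we are also done if $p_3$ is exact for $(B,A)$.

In the remaining case all edges of both cycles are live, and $\Psi,\Psi^*$ are both nonzero. The polynomial $p_4-\Psi^{-1}\Psi(p_4)\,p_3$ is exact by Lemma 2. Its value under $\sigma_{i,4}$ is $\theta^*_{i+1}-\theta^*_{i+3}\ne0$. By Lemma 4, the sequence $\theta^*$ satisfies the hypothesis of Lemma 5. Hence $\Psi^*=0$, a contradiction. ∎

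## 4. Proof of Theorem A

Let the pair be thin and irreducible. Write $A_{ji}$ for the entries of $A$ in an eigenbasis of $B$, and put
$$r=\prod_{i\in\mathbb Z_n}A_{i+1,i},\qquad l=\prod_{i\in\mathbb Z_n}A_{i,i+1}.$$
Define $r^*,l^*$ in the same way from the entries $B_{ji}$ of $B$ in an eigenbasis of $A$.

**Lemma 6.** *The pair is nondegenerate. It is symmetrizable if and only if $r=l$, and also if and only if $r^*=l^*$.*

*Proof.* If $A_{j+1,j}=0=A_{i-1,i}$, then the basis vectors $i,i+1,\dots,j$ span an invariant subspace, so $i=j+1$. Hence if $r=l=0$, then one edge is dead and both entries on every other edge are nonzero. Otherwise all forward entries or all backward entries are nonzero. The same holds for $B$, so the pair is nondegenerate.

A nondegenerate form making $B$ self-adjoint is diagonal, with nonzero entries $w_i$. It makes $A$ self-adjoint exactly when $w_iA_{i,i+1}=w_{i+1}A_{i+1,i}$ for all $i$. These equations imply $r=l$. Conversely, if $r=l$, the previous paragraph shows that they can be solved recursively. The last assertion follows by symmetry. ∎

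### Reversing walks

A *walk* is a sequence of integers with steps $0,\pm1$. Its *weight* is the product of $A_{ji}$ over its steps $i\to j$, with indices read modulo $n$. An entry of $A^\mu BA^\nu$ is a sum over walks of length $\mu+\nu$. Each walk contributes its weight times the value of $\theta^*$ at the point reached after $\nu$ steps. Reversing walks exchanges $\mu$ and $\nu$.

For $m\ge0$ put
$$r_{i,m}=\prod_{j=i}^{i+m-1}A_{j+1,j},\qquad l_{i,m}=\prod_{j=i}^{i+m-1}A_{j,j+1}.$$
A walk from $i$ to $i+m$ crosses each edge between these points once more upward than downward. It crosses every other edge equally often in the two directions. So the walk and its reverse have weights $w\,r_{i,m}$ and $w\,l_{i,m}$, for the same monomial $w$ in the entries of $A$.

Let $W=\langle p\rangle+h(A)$ with $\deg p,\deg h\le d$. Assume either that $p$ is skew and $h=0$ (put $\epsilon=-1$), or that $p$ is symmetric (put $\epsilon=1$). Let $1\le m\le d$ and $j=i+m$. A walk of length at most $d$ from $i$ to a point congruent to $j$ ends at $j$ or at $j-n$. Collecting the walks of each kind, we obtain scalars $c,c'$ with
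$$W_{ji}=c\,r_{i,m}+\epsilon c'\,l_{j,n-m},\qquad W_{ij}=\epsilon c\,l_{i,m}+c'\,r_{j,n-m}.\tag{4}$$
If $\deg p,\deg h\le m$, only the straight walk contributes to $c$, so $c=\sigma_{i,m}(p)+h_m$.

As a linear system in $c,c'$, (4) has determinant $r-l$. Therefore:
$$\text{if } r\ne l,\ \ W=0\ \text{ and }\ \deg p,\deg h\le m,\quad\text{then}\quad\sigma_{i,m}(p)+h_m=0.\tag{5}$$

### The tridiagonal relations

For $n\ge11$ these follow from Lemma 6 and Theorem B. So suppose the pair is not symmetrizable. Then $r\ne l$, $r^*\neq l^*$, and all edges are live.

Since $n>3$, the walks contributing to a diagonal entry of $T=A^2BA-ABA^2$ are closed. By reversal, $T$ has zero diagonal in the eigenbasis of $B$. Hence $\operatorname{tr}(TB^d)=0$. Also $\operatorname{tr}([f(A),B]B^d)=0$ for every $f$, so Lemma 2 gives
$$\Psi\operatorname{tr}(DB^d)=0.$$

We compute this trace in the eigenbasis of $A$. Apply (4) to the pair $(B,A)$ with $W=B^d$, $i=0$ and $m=d$. This gives
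$$(B^d)_{d0}=r^*_{0,d}+c'B_{d0},\qquad(B^d)_{0d}=l^*_{0,d}+c'B_{0d}.$$
Therefore
$$\operatorname{tr}(DB^d)=B_{0d}(B^d)_{d0}-B_{d0}(B^d)_{0d}=r^*-l^*\ne0.$$
So $\Psi=0$, which gives property (i) of Lemma 3. Property (ii) follows from (5). The same arguments apply to $(B,A)$, so the tridiagonal relations hold.

### The Askey–Wilson relations

We now know that $Z=\langle G\rangle-\gamma^*A^2$ commutes with $A$. By Lemma 1, $\sigma_{i,2}(G)=\gamma^*$ on every live arc $[i,i+2]$ of the $\theta^*$-cycle. We claim that $Z=\omega A+\eta I$ for some scalars $\omega,\eta$.

Suppose the pair is not symmetrizable. Since $A$ has simple spectrum, $Z=f(A)$ with $\deg f\le d$. If $m=\deg f\ge2$, then (5) applied to $\langle G\rangle-\gamma^*A^2-f(A)$ gives $f_m=0$, a contradiction. This proves the claim in this case.

Suppose $n\ge11$. The formula for $\gamma^*$ shows that the entries of $Z$ at cyclic distance at least 2 vanish. In (4) with $W=Z$ and $m=1$ no walk contributes to $c'$. So there are scalars $c_i$ with
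$$Z_{i+1,i}=c_iA_{i+1,i},\qquad Z_{i,i+1}=c_iA_{i,i+1}.$$
The entries of $[Z,A]=0$ at distance 2 give $(c_{i+1}-c_i)A^\pm_{i,2}=0$. Thus $c_i$ has a constant value $\omega$ on the live edges. The matrix $Z-\omega A$ is diagonal and commutes with $A$. It is scalar, because the live edges connect all vertices. This proves the claim.

By symmetry $Z^*=\omega^*B+\eta^*I$. Expanding the definitions gives the identity $[Z,B]+[Z^*,A]=0$. Hence $(\omega-\omega^*)[A,B]=0$, and so $\omega=\omega^*$. Together with Example 1 below, this proves Theorem A. ∎

**Corollary.** *Let $A,B$ be diagonalizable with simple spectra and act irreducibly on $V$, where $\dim V\ge11$. The following are equivalent: the pair is cyclic for some orderings; it satisfies the tridiagonal relations; it satisfies the Askey–Wilson relations.*

*Proof.* By Theorem A it remains to show that the tridiagonal relations make the pair cyclic. Join $i\ne j$ if $E_iBE_j$ or $E_jBE_i$ is nonzero. This graph is connected by irreducibility. By (TD1) and (1), adjacent vertices satisfy $G(\theta_i,\theta_j)=0$, so all degrees are at most 2. Hence the graph is a path or a cycle. The same holds for $(B,A)$. ∎

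## 5. Proof of Theorem C

Put $V_i=E_iV$ and $V_{\le i}=V_0+\dots+V_i$, with $V_{\le -1}=0$ and $V_{\le d+1}=V$. Define $V^*_{\le i}$ similarly. Write $t_i=\theta_{d-i}$ and $s_i=\theta_i^*$. The symbol $\doteq$ means equality up to a nonzero scalar factor.

### Split form

For a one-corner pair, the spaces $V_{ij}=V^*_{\le i}\cap V_{\le j}$ satisfy
$$(A-\theta_j)V_{ij}\subseteq V_{i+1,j-1},\qquad(B-\theta_i^*)V_{ij}\subseteq V_{i-1,j+1}.$$
So $\sum_{i+j=k}V_{ij}$ is invariant for each $k$. For $k=d-1$ it lies in $V_{\le d-1}$, and for $k=d$ it contains $V_0$. If the pair is irreducible, these two sums are therefore $0$ and $V$.

In that case the spaces $U_i=V_{i,d-i}$ span $V$, and $U_i\cap(U_0+\dots+U_{i-1})\subseteq V_{i-1,d-i}=0$. Hence
$$V=\bigoplus_{i=0}^dU_i,\qquad A|_{U_i}=t_i+R,\qquad B|_{U_i}=s_i+L,\tag{6}$$
where $RU_i\subseteq U_{i+1}$, $LU_i\subseteq U_{i-1}$ and $U_{-1}=U_{d+1}=0$.

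Any two maps of the form (6), with distinct $t_i$ and distinct $s_i$, are diagonalizable and have the following properties.

**(S1)** By triangularity, $V^*_{\le i}=U_0+\dots+U_i$ and $V_{\le d-i}=U_i+\dots+U_d$.

**(S2)** On $U_i$ we have $E_0R=(t_d-t_i)E_0$ and $E_0^*L=(s_0-s_i)E_0^*$. Hence
$$E_0|_{U_i}=\frac{R^{d-i}}{\prod_{j=i}^{d-1}(t_d-t_j)},\qquad E_0^*|_{U_i}=\frac{L^i}{\prod_{j=1}^i(s_0-s_j)}.$$

**(S3)** The component $U_i\to U_{i+k}$ of $f(A)$ is a scalar multiple of $R^k$, and equals $f_kR^k$ if $\deg f\le k$. If $\deg p\le k$, the corresponding component of $\langle p\rangle$ is $\sigma_{i,k}(p)R^k$.

Put
$$\begin{aligned}
X&=E_0BE_d,&\Omega&=R^d|_{U_0},&P&=LR|_{U_0},&M&=L^2R^2|_{U_0},\\
X^*&=E_0^*AE_d^*,&\Omega^*&=L^d|_{U_d},&Q&=RL|_{U_d},&N&=R^2L^2|_{U_d}.
\end{aligned}$$
Exchanging $A$ and $B$ reverses the grading and exchanges these two rows. By (S1), $X$ kills $U_1+\dots+U_d$ and has image in $U_d$. We may therefore also regard it as a map $U_0\to U_d$.

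For a one-corner pair, Lemma 2 reads
$$T=[f(A),B]+\Psi X,\qquad\deg f\le d.\tag{7}$$

**Lemma 7.** *For any one-corner pair of the form (6):*

*(a) $X\doteq\Omega P-Q\Omega+c\,\Omega$, where the scalar $c$ depends only on the eigenvalues;*

*(b) if $\Psi\ne0$, then $X$ is a scalar multiple of $\Omega$;*

*(c) $[P,M]\doteq\Psi\,\Omega^*X$.*

*Proof.* (a) For $v\in U_0$ we compute $E_0(B-s_1)(A-\theta_1)v$ in two ways. By (6) it equals $E_0(P+c_1)v$, where $c_1=(s_0-s_1)(\theta_d-\theta_1)$.

On the other hand $E_0B=E_0BE_0+E_0BE_1+X$, and by (S2) the map $E_0B$ acts on $U_d$ as $s_d+Q/(\theta_0-\theta_1)$. So the same vector equals
$$(Q+c_2)E_0v+(\theta_d-\theta_1)Xv,\qquad c_2=(s_d-s_1)(\theta_0-\theta_1).$$
Since $E_0|_{U_0}\doteq\Omega$, this proves (a).

(b) Take the component $U_0\to U_d$ of (7) and use (S3).

(c) By (7), $E_0^*TE_0^*=\Psi E_0^*XE_0^*$. Replacing $B$ by $B-s_1$ does not change $T$. Moreover
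$$\begin{aligned}
(B-s_1)AE_0^*&=(s_0-s_1)E_0^*AE_0^*,\\
E_0^*A(B-s_1)&=(s_0-s_1)E_0^*AE_0^*+(s_d-s_1)X^*,
\end{aligned}$$
and $X^*A^2E_0^*=0$ because $d\ge3$. Therefore
$$E_0^*TE_0^*=(s_0-s_1)\,[E_0^*A^2E_0^*,\;E_0^*AE_0^*].$$
By (S2), on $U_0$ we have
$$E_0^*A=t_0+\frac{P}{s_0-s_1},\qquad E_0^*A^2=t_0^2+\frac{(t_0+t_1)P}{s_0-s_1}+\frac{M}{(s_0-s_1)(s_0-s_2)}.\tag{8}$$
Since $E_0^*|_{U_d}\doteq\Omega^*$, this proves (c). ∎

**Lemma 8.** *Let the pair be irreducible and one-corner. If $X$ is a scalar multiple of $\Omega$, then $\Omega:U_0\to U_d$ is bijective. In every case $\Omega\ne0$ and $\Omega^*\ne0$.*

*Proof.* Suppose $X$ is a scalar multiple of $\Omega$. Put
$$W_i=V^*_{\le i}\cap(V_{i+1}+\dots+V_d)\quad(0\le i<d),\qquad W_{-1}=W_d=0.$$
Then $W_0=\ker\Omega$ by (S2), and $(A-\theta_{i+1})W_i\subseteq W_{i+1}$.

We claim that $XW_i=0$. First let $w\in W_{d-1}$ have component $w_0$ in $U_0$. Then $w=E_dw=E_dw_0$. The $U_d$-component of $w$ is zero. By (S3) it is also a nonzero multiple of $\Omega w_0$, since $E_d$ is a polynomial of degree $d$ in $A$. So $\Omega w_0=0$, and $Xw=Xw_0=0$. For $i<d-1$ we have $X(A-\theta_{i+1})=(\theta_d-\theta_{i+1})X\doteq X$, so the claim follows by descending induction.

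The claim gives $BW_i\subseteq V_i+\dots+V_d$, and hence $(B-s_i)W_i\subseteq W_{i-1}$. Thus $\sum W_i$ is invariant. It lies in $\ker E_0$, so it is zero. Hence $\Omega$ is injective.

The transposes of $A,B$, with both orderings reversed, form an irreducible one-corner pair. It has the form (6) for the dual grading taken in reverse order, and its maps $\Omega,X$ are the transposes of ours. So the transpose of $\Omega$ is injective too, and $\Omega$ is bijective.

Finally, if $\Omega=0$ then $X=0$ by Lemma 7(a). The first part then makes $\Omega$ bijective, which is absurd since $U_0\neq0$. By symmetry $\Omega^*\ne0$. ∎

### The relations for $d=3$

Let $d=3$. Write $t_{ij}=t_i-t_j$ and $s_{ij}=s_i-s_j$, and put
$$a=\frac{t_{12}}{t_{03}},\quad b=\frac{s_{12}}{s_{03}},\quad e=t_{01}s_{01}-t_{12}s_{12},\quad e'=t_{23}s_{23}-t_{12}s_{12}.$$
Here $\Psi=(\theta_0-\theta_2)(\theta_1-\theta_3)(\theta_1+\theta_3-\theta_0-\theta_2)$. So $\Psi=0$ exactly when $a=1$. Likewise $\Psi^*=0$ exactly when $b=1$.

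By (S1), maps of the form (6) with all $U_i\neq0$ form a one-corner cyclic pair if and only if the blocks $E_1BE_3$, $E_0^*AE_2^*$, $E_0BE_2$, $E_1^*AE_3^*$ vanish. These conditions are, respectively,
$$RLR^2=R^2(P+e)+aLR^3\quad\text{on }U_0,\tag{9}$$
$$L^2RL=(P+e)L^2+bL^3R\quad\text{on }U_2,\tag{10}$$
$$R^2LR=(Q+e')R^2+aR^3L\quad\text{on }U_1,\tag{11}$$
$$LRL^2=L^2(Q+e')+bRL^3\quad\text{on }U_3.\tag{12}$$
To see (9), note that $V_3$ consists of the vectors
$$v+\frac{Rv}{t_{01}}+\frac{R^2v}{t_{01}t_{02}}+\frac{R^3v}{t_{01}t_{02}t_{03}}\qquad(v\in U_0).$$
A vector with components $w_i\in U_i$ is killed by $E_1$ exactly when
$$w_2+\frac{Rw_1}{t_{21}}+\frac{R^2w_0}{t_{21}t_{20}}=0.$$
Apply $B$ to the first expression, substitute into the second, and multiply by $t_{01}t_{02}t_{12}$. The result is (9). Transposition gives (11) from (9). Exchanging $A$ and $B$ gives (12) from (9) and (10) from (11).

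### Completion of the proof

Let the pair be irreducible and one-corner. We first show that $\Psi X=0$ outside the exceptional case.

Suppose $\Psi X\ne0$. By Lemma 7(b) we have $X\doteq\Omega$, so $\Omega$ is bijective by Lemma 8. Lemma 7(c) now gives
$$[P,M]\doteq\Omega^*\Omega\ne0.\tag{13}$$
In particular $\dim U_0>1$, so the pair is not thin.

*Case $d\ge4$.* The component $U_0\to U_d$ of (7) is $0=f_d(s_0-s_d)\Omega+\Psi X$, so $f_d\ne0$. By (S3), the component $U_1\to U_d$ of (7) has the form $f_dR^dL=\kappa R^{d-1}$ for a scalar $\kappa$. Composing with $R|_{U_0}$ gives $f_d\Omega P=\kappa\Omega$. Thus $P$ is scalar, contradicting (13).

*Case $d=3$.* Here $a\ne1$. Identify $U_3$ with $U_0$ by means of $\Omega$, so that $\Omega=I$. Evaluate $L^2RLR^2$ by (9) and by (10), and evaluate $R^2LRL^2$ by (11) and by (12). This gives
$$[P,M]=(a-b)\Omega^*=-[Q,N].$$
Next evaluate each of $\phi=R^2LR^2|_{U_0}$ and $R^2LRLR^2|_{U_0}$ by (9) and by (11). This gives
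$$\phi=P+e+aQ=Q+e'+aP,\qquad\phi(P+e)+aN=(Q+e')\phi+aM.$$
Since $a\ne1$, the first equation shows that $Q-P$ is scalar and that $\phi$ is a polynomial in $P$. Since $a\ne0$, the second shows that $N-M$ is a polynomial in $P$. Hence $[Q,N]=[P,M]$, and so $2[P,M]=0$. By (13), $\operatorname{char}\mathbb F=2$. This is the exceptional case.

So outside the exceptional case $\Psi X=0$, and $p_3$ is exact by (7). Property (ii) of Lemma 3 follows from (S3) and $\Omega\ne0$. Both properties hold for $(B,A)$ by symmetry. The edges $\{i,i+1\}$ with $0\le i<d$ are live, since otherwise $V_{\le i}$ would be invariant. Lemma 3 now gives the tridiagonal relations. Together with Example 2 below, this proves Theorem C. ∎

## 6. Examples

**Example 1 (a thin counterexample with $n=8$).** Over $\mathbb Q$, let $\Theta=\operatorname{diag}(9,5,1,-7)$ and
$$J=\begin{pmatrix}5&4&0&0\\ 9/2&0&9/2&0\\0&22/3&0&5/3\\0&0&6&3\end{pmatrix},\qquad S=\begin{pmatrix}1&1&1&1\\1&0&-1&-3\\1&-1&-11/9&11/3\\1&-3&11/3&-11/5\end{pmatrix}.$$
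Direct multiplication gives $JS=S\Theta$, so the symmetric matrix $S$ is invertible. Put
$$A=\begin{pmatrix}0&J\\J&0\end{pmatrix},\qquad B=\begin{pmatrix}\Theta&0\\0&-\Theta\end{pmatrix},\qquad C=\begin{pmatrix}S&S\\S&-S\end{pmatrix}.$$
Then $AC=CB$, and transposing gives $BC=CA^{\mathsf t}$. So conjugation by $C$ carries $(A,B)$ to $(B,A^{\mathsf t})$.

The graph of $A$ is an 8-cycle with both entries nonzero on every edge. Hence $A,B$ is a thin irreducible cyclic pair. Both eigenvalue sequences are
$$9,\,-5,\,1,\,7,\,-7,\,-1,\,5,\,-9.$$
Recurrence on the arc $[0,3]$ requires $\beta+1=-1/3$, while on $[2,5]$ it requires $\beta+1=1/7$. By Lemma 1, neither (TD1) nor (TD2) holds.

**A construction for $n=4$.** Choose the eigenvalues so that
$$(t_{01},t_{12},t_{23})=(\tau,1,\tau'),\qquad(s_{01},s_{12},s_{23})=(1/\tau,\,1,\,1/\tau').$$
Then $e=e'=0$. Let $P,Q,Y$ be operators on a nonzero space $W$, and put $U_0=U_3=W$ and $U_1=U_2=W^3$. Define $A,B$ by (6) with
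$$R|_{U_0}=\begin{pmatrix}1\\0\\0\end{pmatrix},\qquad R|_{U_1}=I,\qquad R|_{U_2}=\begin{pmatrix}1&Q&Q^2+aY\end{pmatrix},$$
$$L|_{U_1}=\begin{pmatrix}P&Y&1\end{pmatrix},\qquad L|_{U_2}=\begin{pmatrix}P&0&b\\a&0&0\\0&1&Q\end{pmatrix},\qquad L|_{U_3}=\begin{pmatrix}0\\1\\0\end{pmatrix}.$$
Then $P,Q$ have their earlier meaning, $\Omega=\Omega^*=I$, $M=P^2+aY$ and $N=Q^2+aY$. Multiplying out shows that (9) and (12) always hold, and that (10) and (11) hold provided
$$(1-a)(P-Q)=(1-b)(P-Q)=0,\qquad a[P,Y]=a-b,\qquad a[Q,Y]=b-a.\tag{14}$$

Suppose that (14) holds, that $X\doteq\Omega$, and that $X^*\doteq\Omega^*$. Then (S2) and (S3) give
$$A^+_{0,4}=X^*A^3E_0^*\doteq E_0^*,\qquad B^+_{0,4}=XB^3E_0\doteq E_0,\qquad E_0^*E_0E_0^*\doteq E_0^*.\tag{15}$$
Choose a composition factor $V'$ of $V$, under the algebra generated by $A,B$, on which the idempotent $E_0^*$ is nonzero. The identities (15) hold on $V'$. So $V'$ carries an irreducible one-corner pair of length 4, in which $E_{i+1}BE_i$ and $E^*_{i+1}AE_i^*$ are nonzero for all $i\in\mathbb Z_4$.

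**Example 2 (the exception in Theorem C).** Let $\mathbb F$ have characteristic 2 and more than four elements. Choose $\tau$ with $\tau^4\ne\tau$, and put $\tau'=\tau^2$. Then the $t_i$ are distinct, the $s_i$ are distinct, and so are the three scalars
$$1,\qquad a=(1+\tau+\tau^2)^{-1},\qquad b=\tau^2a.$$
Take $W=\mathbb F^2$ and
$$P=Q=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Y=\frac{a+b}{a}\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Then (14) holds, and $\Psi$, $\Psi^*$, $[P,M]$, $[Q,N]$ are all nonzero. By Lemma 7(b),(c) and symmetry, $X\doteq\Omega$ and $X^*\doteq\Omega^*$.

On $V'$, recurrence of $\theta$ on the arcs $[0,3]$ and $[2,5]$ would give $\beta+1=a^{-1}=a$. In characteristic 2 this forces $a=1$, which is false. So (TD1) fails on $V'$ by Lemma 1. Likewise (TD2) fails, because $b\ne1$.

**Example 3 (a pair covered by Theorem C that is not thin and has nonzero corners).** Over $\mathbb C$ take $\tau=2$ and $\tau'=-2$, so that $a=b=1$. Take $W=\mathbb C$ and $P=Y=0$. Then (14) holds for every $Q$. By Lemma 7(a) and symmetry, $X\doteq\Omega$ and $X^*\doteq\Omega^*$ for all but at most two values of $Q$. Fix such a $Q$.

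In the split form of $V'$, equation (8) gives $LR=0$ on $U_0$, while (15) gives $L^3R^3\neq0$ on $U_0$. This is impossible if all $U_i$ have dimension one. So this pair is neither a tridiagonal pair nor a quasi-circular Hessenberg pair.
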